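\documentclass{amsart}
\usepackage{amssymb,tikz,ytableau,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ri}{{\rightarrow}}
\newcommand{\dn}{{\downarrow}}
\begin{document}
\title[Asymptotics of pile sizes in patience sorting]{Asymptotics of pile sizes in patience sorting via resampling of Hammersley lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shuffled deck of $n$ cards, dealt by the greedy rule of patience sorting, ends up in about $2\sqrt n$ piles. We determine how many cards the individual piles hold. With high probability the $k$th pile has size $k\log(2\sqrt n/k)+\Oh(n^{1/4}\sqrt{\log n})$, simultaneously for all $k\le2\sqrt n$, so the largest pile has about $\frac2e\sqrt n$ cards. Except near the two ends of the row of piles, the size of a pile is asymptotically normal, with variance half its mean. The same statements hold for the layers of maxima of $n$ random points in a square. A pile is the set of inner corners of a Hammersley line. We show that such a line is a uniformly distributed staircase below a random barrier, and that the barrier has little influence on the number of corners.
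\end{abstract}
\maketitle

\section{Introduction}
In \emph{patience sorting} the cards $\pi_1,\ldots,\pi_n$ of a permutation $\pi$ are dealt one by one. Each card is put on the leftmost pile whose top card is larger. If there is no such pile, it starts a new pile on the right, see Figure~\ref{fig:piles}. For uniformly random $\pi$ we let $S_n(k)$ denote the final size of the $k$th pile, with $S_n(k)=0$ if that pile is never started. The top cards form the first row of the Robinson--Schensted insertion tableau, so $S_n(k)$ also counts how often that algorithm writes into box $(1,k)$. The number of piles is the length $L_n$ of a longest increasing subsequence of $\pi$, which equals $2\sqrt n$ up to Tracy--Widom fluctuations of order $n^{1/6}$, see \cite{AD99,BDJ99}. The combinatorics of the piles is studied in \cite{BL05}.

\begin{figure}[ht]
\centering
\ytableausetup{centertableaux}
\begin{ytableau}
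3&8&9\\
1&7&6\\
\none&5&4\\
\none&2
\end{ytableau}\hspace{2cm}
\begin{tikzpicture}[scale=.3,baseline=1.4cm]
\draw[gray] (0,0) rectangle (10,10);
\draw (1,10)--(1,3)--(3,3)--(3,1)--(10,1);
\draw (2,10)--(2,8)--(5,8)--(5,6)--(7,6)--(7,4)--(8,4)--(8,2)--(10,2);
\draw (4,10)--(4,9)--(6,9)--(6,7)--(9,7)--(9,5)--(10,5);
\foreach \x/\y in {3/1,8/2,1/3,7/4,9/5,5/6,6/7,2/8,4/9} \fill (\x,\y) circle (.22);
\end{tikzpicture}
\caption{The piles of $\pi=(381795624)$, drawn as columns, and the Hammersley lines of the points $(\pi_i,i)$. The pile sizes $2,4,3$ are the numbers of inner corners of the lines.}
\label{fig:piles}
\end{figure}

For points of the plane we write $z<z'$, resp.\ $z\le z'$, if the inequality holds in both coordinates. Given a finite set $P$ with distinct abscissas and distinct ordinates, let $h_P(z)$ be the largest size of a chain in $\{p\in P:p\le z\}$. We call $h_P(p)$ the \emph{level} of $p\in P$. If abscissas are card values and ordinates are times of dealing, induction shows that a card goes to the pile whose number is its level. Hence $S_n(k)$ is distributed as the size of the $k$th layer of minima (or of maxima, or the $k$th Pareto front) of $n$ uniform points in a square.

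How large are the piles? The first one consists of the lower records of $\pi$ and is asymptotically normal with mean and variance $\log n$. See \cite{BHLT01} for first layers in other planar regions. For the bulk of the piles, the hydrodynamic approach of Aldous and Diaconis \cite{AD95,AD99}, who began the probabilistic analysis of the game, gives
\begin{equation}\label{e:sum}
\frac1n\sum_{k\le\kappa\sqrt n}S_n(k)\to\frac{\kappa^2}4\Big(1+2\log\frac2\kappa\Big)\quad\text{in probability},\qquad0<\kappa\le2.
\end{equation}
The right hand side is the area of $\{2\sqrt{xy}\le\kappa\}$ in the unit square. Formal differentiation predicts that $S_n(k)$ is close to
$$\mu_n(k):=k\log\frac{2\sqrt n}k\quad\text{for }k\le2\sqrt n,\qquad\mu_n(k):=0\quad\text{otherwise}.$$
The differentiation cannot be justified by locating the layers more precisely, as is done for general densities in \cite{CC20}. Levels fluctuate on the scale $n^{1/6}$, so this leaves an uncertainty of order $n^{2/3}$ in the sum, which is more than the size of a pile. Banerjee and Richards \cite{BR} take up the problem of the expected sizes of successive layers, and give an enumerative expression in the planar case. To our knowledge, neither a law of large numbers nor a limit distribution has been proved for a single pile with $k$ of order $\sqrt n$, and the asymptotic size of the largest pile has not been established.

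Following Hammersley \cite{Ham72}, we first work with a Poisson process $\Pi$ of unit intensity in the square $\Sigma:=(0,T]^2$. The only deep result we need is a tail bound of L\"owe, Merkl and Rolles, which we quote in a weakened form. See also \cite[Thm.\,2.2]{HS18}.

\begin{thm}[\cite{LM01,LMR02}]\label{t:tail}
There are constants $c,s_0,\xi_0>0$ with the following property. The largest size $h$ of a chain of a unit Poisson process in an axis-parallel rectangle of area $s\ge s_0$ satisfies
$$\PP\big(|h-2\sqrt s|\ge\xi s^{1/6}\big)\le e^{-c\xi}\qquad\text{for }\xi_0\le\xi\le s^{1/3}.$$
\end{thm}

Our plan is to condition on extra randomness, so that the line through the points of level $k$ becomes a uniformly distributed staircase below a barrier. Without the barrier, the number of turns would be nearly Poisson distributed. The barrier costs about $n^{1/6}$ in entropy. A general entropy inequality would then only bound the shift in the number of turns by $(n^{1/2}n^{1/6})^{1/2}=n^{1/3}$, which exceeds the standard deviation $n^{1/4}$. We show that the shift is in fact \emph{linear} in the entropy.

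Section~2 describes the conditional law of a line, and section~3 contains the bound on the number of turns. In section~4 the two are combined into an estimate of the moment generating function. The next three sections return to a deck of $n$ cards. We obtain a central limit theorem for $S_n(k)$ in section~5, a uniform law of large numbers together with the size and position of the largest pile in section~6, and asymptotics of $\EE S_n(k)$ in section~7. Three auxiliary lemmas are proved in the appendix. Unless stated otherwise, $c$, $C$ and implied constants are absolute, and may change from line to line.

\section{The conditional law of a single Hammersley line}
A \emph{staircase} $\gamma$ is given by $m\ge1$ \emph{inner corners} $(x_i,y_i)$ with $0<x_1<\cdots<x_m<T$ and $T>y_1>\cdots>y_m>0$. We identify it with the path
$$(x_1,T)\to(x_1,y_1)\to(x_2,y_1)\to(x_2,y_2)\to\cdots\to(x_m,y_m)\to(T,y_m).$$
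Its \emph{entry} is $a(\gamma):=x_1$, its \emph{exit} is $b(\gamma):=y_m$, and its \emph{outer corners} are the points $(x_{i+1},y_i)$, $1\le i<m$. We put $N(\gamma):=m$, so that the number of turns is $M(\gamma):=2N(\gamma)-1$.

Let $d\gamma$ be Lebesgue measure on the inner corners, summed over $m$. Then $d\gamma=da\,db\,\nu_{a,b}(d\gamma)$, where $\nu_{a,b}$ is Lebesgue measure on the outer corners of staircases with entry $a$ and exit $b$. It gives mass $((T-a)(T-b))^{m-1}/(m-1)!^2$ to $\{N=m\}$.

Let $U_\gamma$, resp.\ $U^\circ_\gamma$, be the set of $z\in\Sigma$ with $z\ge p$, resp.\ $z>p$, for some inner corner $p$. Thus $\gamma=U_\gamma\setminus U_\gamma^\circ$. Put $A_\gamma:=\Sigma\setminus U_\gamma$. Locating the abscissa of $z\in\Sigma$ among the $x_i$ shows
\begin{equation}\label{e:outer}
\begin{aligned}
&\text{for }z\ge(a(\gamma),b(\gamma)):&&z\notin U_\gamma\iff z<q\text{ for some outer corner }q,\\
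&\text{for }z>(a(\gamma),b(\gamma)):&&z\notin U^\circ_\gamma\iff z\le q\text{ for some outer corner }q.
\end{aligned}
\end{equation}
We write $\gamma\prec\gamma'$ if $U_{\gamma'}\subset U_\gamma^\circ$. By \eqref{e:outer}, this holds if and only if
\begin{equation}\label{e:nested}
a(\gamma)<a(\gamma'),\quad b(\gamma)<b(\gamma'),\quad\text{and no outer corner of $\gamma$ lies in }U_{\gamma'}.
\end{equation}

If $\Pi$ has points of level $k$, they are the inner corners of a staircase $\Gamma_k$, the $k$th \emph{Hammersley line}, and $U_{\Gamma_k}=\{h_\Pi\ge k\}$. The next theorem is in the spirit of the Gibbs properties of the multilayer growth model \cite{PS02} and of the Airy line ensemble \cite{CH14}. Those concern the height along a fixed path, whereas we resample a level line. The bijection in the proof is Viennot's shadow construction \cite{Vie77}, stopped at the $k$th line.

\begin{thm}[Resampling a line]\label{t:gibbs}
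Fix $k\ge1$. On an enlarged probability space there is a random finite set $B\subset U_{\Gamma_k}$, defined on the event that $\Gamma_k$ exists, with the following property. Conditionally on $a=a(\Gamma_k)$, $b=b(\Gamma_k)$ and $B$, the law of $\Gamma_k$ is the normalized restriction of $\nu_{a,b}$ to $\{\gamma:B\subset U_\gamma\}$.
\end{thm}
\begin{proof}
The first $k$ lines are $\gamma_1,\ldots,\gamma_{k-1},\gamma$ if and only if $\gamma_1\prec\cdots\prec\gamma_{k-1}\prec\gamma$, all inner corners of these staircases belong to $\Pi$, and $\Pi$ has no further points in $A_\gamma$. By the Mecke formula \cite[Thm.\,4.4]{LP18}, their joint law is therefore
\begin{equation}\label{e:joint}
\mathbf 1\{\gamma_1\prec\cdots\prec\gamma_{k-1}\prec\gamma\}\,e^{-|A_\gamma|}\,d\gamma_1\cdots d\gamma_{k-1}\,d\gamma.
\end{equation}
Consider vectors $\mathbf a,\mathbf b$ with
\begin{equation}\label{e:ab}
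0<a_1<\cdots<a_{k-1}<a(\gamma),\qquad0<b_1<\cdots<b_{k-1}<b(\gamma),
\end{equation}
and a finite set $Q\subset\Sigma$. Call $q\in Q$ \emph{admissible} if its level $j=h_Q(q)$ satisfies $j\le k-1$ and $q>(a_j,b_j)$. The following lemma is proved in the appendix.

\begin{lem}\label{l:bij}
Fix $\gamma$. Send $\gamma_1\prec\cdots\prec\gamma_{k-1}\prec\gamma$ to $(\mathbf a,\mathbf b,Q)$, where $a_j=a(\gamma_j)$, $b_j=b(\gamma_j)$, and $Q$ is the set of all outer corners of $\gamma_1,\ldots,\gamma_{k-1}$. Up to null sets, this is a bijection onto the triples for which \eqref{e:ab} holds, $Q\subset A_\gamma$, and all points of $Q$ are admissible.
\end{lem}

The bijection only regroups coordinates. It therefore carries $d\gamma_1\cdots d\gamma_{k-1}$ to $d\mathbf a\,d\mathbf b\,dQ$, where $dQ$ is Lebesgue measure on finite sets. Now $e^{-|A_\gamma|}dQ$ is the law of a unit Poisson process in $A_\gamma$. We realize it as the part in $A_\gamma$ of a unit Poisson process $Q$ in all of $\Sigma$. Let $B=B(\mathbf a,\mathbf b,Q)$ be the set of points of this process that are not admissible. Since $A_\gamma$ is a down-set, levels in $A_\gamma$ depend only on $Q\cap A_\gamma$. So the condition of the lemma reads $B\subset U_\gamma$. By \eqref{e:joint}, the law of $\Gamma_k$, on the event that it exists, is the $\gamma$-marginal of
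$$\mathbf 1\{\eqref{e:ab}\text{ holds}\}\,\mathbf 1\{B(\mathbf a,\mathbf b,Q)\subset U_\gamma\}\;\nu_{a,b}(d\gamma)\,da\,db\,d\mathbf a\,d\mathbf b\,\PP(dQ).$$
We enlarge the probability space by sampling $(\mathbf a,\mathbf b,Q)$, given $\Gamma_k$, according to this measure. Once $a,b,\mathbf a,\mathbf b,Q$ are fixed, only the second indicator depends on $\gamma$. The resulting conditional law is the one claimed, and it depends only on $(a,b,B)$.
\end{proof}

\section{The expected number of turns of a confined staircase}
We measure length along a staircase by
$$d\ell:=\sqrt{xy}\,\Big(\frac{dx}x+\frac{|dy|}y\Big).$$
Let $\ell(\gamma)$ be the total length, and $\ell^\circ(\gamma)$ the length without the first and the last segment. Fix $a,b\in(0,T)$ and a relatively closed set $\Omega\subset\Sigma$. Let $\cC$ be the set of staircases $\gamma\subset\Omega$ with entry $a$ and exit $b$, and assume $\nu_{a,b}(\cC)>0$. For $\theta\in[\frac12,2]$ we put
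$$Z(\theta):=\int_\cC\theta^{M}d\nu_{a,b},\qquad\EE_\theta f:=\frac1{Z(\theta)}\int_\cC f\,\theta^Md\nu_{a,b}.$$
We will compare $\gamma$ with a particle that changes direction at rate $\theta$ per unit length, which is Kac's telegraph process \cite{Kac74}. No regularity of the boundary of $\Omega$ is required.

\begin{thm}[Number of turns]\label{t:turns}
Suppose that $\ell(\gamma)\le\Lambda$ for all $\gamma\in\cC$, and let
$$\Delta:=\theta\Lambda-\log Z(\theta)+\log(3+9\Lambda)+\frac12\log\frac T{\min(a,b)}.$$
Then $|\EE_\theta M-\theta\,\EE_\theta\ell^\circ|\le8\Delta+2$.
\end{thm}
\begin{proof}
Let $\sigma\in\{\ri,\dn\}$ denote the direction of travel. At a turn, $\sigma$ is the incoming direction. For measurable functions $g_\ri,g_\dn:\Sigma\to[-\frac12,\frac12]$ define
$$W(\gamma):=\sum_{\text{turns }z}\log(1+g_\sigma(z))-\theta\int_\gamma g_\sigma\,d\ell.$$
We first show that
\begin{equation}\label{e:W}
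\EE_\theta W\le\Delta.
\end{equation}
Start a particle at $(a,T)$ in direction $\dn$. Let it switch between the two directions at rate $\theta(1+g_\sigma)\le3$ per unit of length $\ell$, until it leaves $\Sigma$. Let $N(\gamma)=m$. With respect to $\nu_{a,b}=dy_1dx_2\cdots dy_{m-1}dx_m$, the density for the first $2m-2$ turns of the particle to be those of $\gamma$ is
$$\rho(\gamma)=\prod_{\text{these turns}}\theta(1+g_\sigma)\cdot\exp\Big(-\theta\int(1+g_\sigma)\,d\ell\Big)\cdot\prod_{i=1}^{m-1}\sqrt{\frac{x_i}{y_i}}\sqrt{\frac{y_i}{x_{i+1}}},$$
where the integral extends up to turn number $2m-2$. The last product equals $\sqrt{a/x_m}\ge\sqrt{a/T}$. The remaining turn of $\gamma$ has $\theta(1+g_\sigma)\le3$, and therefore
$$\theta^{M(\gamma)}e^{W(\gamma)-\theta\ell(\gamma)}\le3\sqrt{T/a}\;\rho(\gamma).$$
The integral of $\rho$ over $\cC\cap\{N=m\}$ is at most the probability that the particle makes at least $2m-2$ turns within length $\Lambda$. These probabilities add up to at most $1+3\Lambda$. Hence
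$$Z(\theta)\,\EE_\theta e^W\le e^{\theta\Lambda}(3+9\Lambda)\sqrt{T/a},$$
and Jensen's inequality gives \eqref{e:W}. Reflection in the diagonal reverses staircases, exchanges $a$ and $b$, and preserves the measure and the length. So \eqref{e:W} also holds if at turns $\sigma$ is taken to be the outgoing direction.

Next let $z=(x,y)$ lie in the open rectangle $O:=(a,T)\times(b,T)$. Consider down-right paths in $\Omega$, weighted by $\theta$ to the number of their turns. We integrate with respect to Lebesgue measure on those coordinates of turns that are not fixed by the endpoints. Let $F_\sigma(z)$ be the total weight of paths from $(a,T)$ to $z$ that start with $\dn$ and end with $\sigma$. Let $G_\sigma(z)$ be the total weight of paths from $z$ to $(T,b)$ that start with $\sigma$ and end with $\ri$. With $Z=Z(\theta)$ put
\begin{align*}
\tau_\ri&:=\frac\theta ZF_\ri G_\dn,&o_\ri&:=\frac\theta Z\sqrt{\frac yx}\,F_\ri G_\ri,\\
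\tau_\dn&:=\frac\theta ZF_\dn G_\ri,&o_\dn&:=\frac\theta Z\sqrt{\frac xy}\,F_\dn G_\dn.
\end{align*}
A staircase lies in $\Omega$ if and only if its parts before and after a marked point do. Cutting at a marked turn, or at a marked point of a segment, Fubini's theorem gives
\begin{equation}\label{e:dens}
\EE_\theta\sum_{\substack{\text{turns $z$ with}\\\text{incoming }\sigma}}\varphi(z)=\int_O\varphi\,\tau_\sigma\,dz,\qquad
\theta\,\EE_\theta\int_{\substack{\text{segments of}\\\text{direction }\sigma}}\varphi\,d\ell=\int_O\varphi\,o_\sigma\,dz
\end{equation}
for bounded measurable $\varphi$ vanishing outside $O$. (On the $i$th horizontal segment, for instance, $dz=dx\,dy_i$, and every other variable of $\nu_{a,b}$ belongs to exactly one of the two parts.) The decisive property of these densities is
\begin{equation}\label{e:prod}
\tau_\ri\tau_\dn=o_\ri o_\dn.
\end{equation}

Let $g_\sigma$ vanish outside $O$. By \eqref{e:dens} and $\log(1+g)\ge g-g^2$, inequality \eqref{e:W} implies
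$$\sum_\sigma\int_O\big((\tau_\sigma-o_\sigma)g_\sigma-\tau_\sigma g_\sigma^2\big)\,dz\le\Delta.$$
Choose $g_\sigma=\frac{\tau_\sigma-o_\sigma}{2(\tau_\sigma+o_\sigma)}$, with $0/0:=0$. The integrand is then at least
$$\frac{(\tau_\sigma-o_\sigma)^2}{4(\tau_\sigma+o_\sigma)}\ge\frac14\big(\sqrt{\tau_\sigma}-\sqrt{o_\sigma}\big)^2.$$
The reflected version of \eqref{e:W} gives the same bound with $\tau_\ri$ and $\tau_\dn$ exchanged. Adding the two bounds, we obtain
$$\int_OD\,dz\le8\Delta,\qquad\text{where }D:=\sum_{\sigma,\sigma'}\big(\sqrt{\tau_\sigma}-\sqrt{o_{\sigma'}}\big)^2.$$
On the other hand, \eqref{e:prod} yields
$$\tau_\ri+\tau_\dn-o_\ri-o_\dn=\big(\sqrt{\tau_\ri}-\sqrt{\tau_\dn}\big)^2-\big(\sqrt{o_\ri}-\sqrt{o_\dn}\big)^2.$$
Each square on the right is at most $D$. For the first one, average the inequality $(p-q)^2\le2(p-w)^2+2(q-w)^2$ over $w\in\{\sqrt{o_\ri},\sqrt{o_\dn}\}$. The second one is symmetric. Thus the integral of the left hand side over $O$ has modulus at most $8\Delta$. Finally take $\varphi=\mathbf 1_O$ in \eqref{e:dens}, and note that $O$ contains all turns except the first and the last, and that the part of $\gamma$ in $O$ has length $\ell^\circ(\gamma)$.
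\end{proof}

\section{The moment generating function in the Poisson model}
The line $\Gamma_k$ stays close to the hyperbola $xy=k^2/4$. In this section $T$ is large, and we use the notation
$$r:=\frac k2,\quad\alpha:=\log\frac Tr,\quad\delta:=r^{-2/3}\log^2T,\quad\mu:=2r\alpha,\quad R:=r\delta(1+\alpha),$$
as well as $\cT(w):=\{(x,y)\in\Sigma:|\log(xy/r^2)|\le w\}$. We assume
\begin{equation}\label{e:range}
r\ge\log^4T\qquad\text{and}\qquad\alpha\ge5\delta.
\end{equation}
In particular $\delta\to0$ and $r\delta\to\infty$ as $T\to\infty$. In the appendix we deduce the following from Theorem~\ref{t:tail}.

\begin{lem}\label{l:tube}
With probability at least $1-e^{-c\log^2T}$ the line $\Gamma_k$ exists, and
$$\{(x,y)\in\Sigma:xy\ge r^2e^{\delta}\}\subset U^\circ_{\Gamma_k},\qquad U_{\Gamma_k}\subset\{xy>r^2e^{-\delta}\}.$$
In particular, $\Gamma_k\subset\cT(\delta)$.
\end{lem}

The next theorem says that $2N(\Gamma_k)$ behaves like a Poisson variable of mean $2\mu$, up to a shift of order $R$.

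\begin{thm}[Moment generating function]\label{t:mgf}
Assume \eqref{e:range}. There is an event $\cE$ with $\PP(\cE)\ge1-e^{-c\log^2T}$, on which $\Gamma_k$ exists, such that uniformly for $|t|\le1$
$$\log\EE\big[e^{tN(\Gamma_k)}\,\big|\,\cE\big]=2\mu\big(e^{t/2}-1\big)+\Oh(|t|R).$$
\end{thm}
\begin{proof}
Take $(a,b,B)$ from Theorem~\ref{t:gibbs}. Call this triple \emph{good} if
$$(a,T),\,(T,b)\in\cT(\delta)\qquad\text{and}\qquad B\subset\{(x,y)\ge(a,b):xy>r^2e^{-\delta}\}.$$
Let $\cE$ be the event that the triple is good and $\Gamma_k\subset\cT(10\delta)$. Since $B\subset U_{\Gamma_k}$, it contains the event of Lemma~\ref{l:tube}.

Fix a good triple, and apply the notation of section~3 to
$$\Omega:=\{z\in\cT(10\delta):\text{there is no $\beta\in B$ with }\beta<z\}.$$
By \eqref{e:outer}, a staircase with entry $a$ and exit $b$ lies in $\Omega$ if and only if it lies in $\cT(10\delta)$ and $B\subset U_\gamma$. So, given the triple and $\cE$, expectations of functions of $\Gamma_k$ are given by $\EE_1$.

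On $\cT(10\delta)$ we have $\sqrt{xy}=r(1+\Oh(\delta))$, and goodness gives $\log\frac{T^2}{ab}=4\alpha+\Oh(\delta)$. A single segment inside $\cT(10\delta)$ has length $\Oh(r\delta)$. Therefore
\begin{equation}\label{e:len}
\ell(\gamma)=4r\alpha+\Oh(R)\quad\text{and}\quad\ell^\circ(\gamma)=4r\alpha+\Oh(R)\qquad\text{for all }\gamma\in\cC.
\end{equation}
Moreover, $\cC$ contains every staircase in $\cT(10\delta)$ with entry $a$ and exit $b$ whose outer corners satisfy $xy\le r^2e^{-\delta}$. Integrating over such staircases, we prove in the appendix:

\begin{lem}\label{l:Z}
For good triples and $\theta\in[\frac12,2]$ we have $\log Z(\theta)\ge4\theta r\alpha-CR$.
\end{lem}

Thus Theorem~\ref{t:turns} applies with $\Lambda=4r\alpha+CR$ and $\Delta=\Oh(R)$. Together with \eqref{e:len} and $M=2N-1$ it yields
$$\EE_\theta N=\theta\mu+\Oh(R),\qquad\tfrac12\le\theta\le2.$$
Since $\frac d{dt}\log\EE_1e^{tN}=\EE_\theta N$ for $\theta=e^{t/2}$, integration gives the asserted formula for $\log\EE_1e^{tN}$. The error is uniform over good triples, so we may average over them.
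\end{proof}

\section{Gaussian fluctuations of a single pile}
We return to a deck of $n$ cards. For the first pile, mean and variance are asymptotically equal. Further to the right their ratio is $2$.

\begin{thm}[Central limit theorem for pile sizes]\label{t:clt}
Let $k=k_n$ satisfy
$$\frac k{\log^{15}n}\to\infty\qquad\text{and}\qquad\frac{2\sqrt n-k}{n^{1/3}\log^4n}\to\infty.$$
Then
$$\frac{S_n(k)-\mu_n(k)}{\sqrt{\mu_n(k)/2}}$$
converges to a standard normal random variable, in distribution and with all moments. In particular, if $k/\sqrt n\to\kappa\in(0,2)$, then $\operatorname{Var}S_n(k)\sim\frac\kappa2\log\big(\frac2\kappa\big)\sqrt n$.
\end{thm}
\begin{proof}
We remove the Poissonization by monotonicity, as in \cite{Joh98}. For later use we do this for all $k$ in the larger range
$$K_n:=\big\{k\in\mathbb N:\log^5n\le k\le2\sqrt n-n^{1/6}\log^3n\big\}.$$
Take a unit Poisson process in $(0,1]\times(0,\infty)$, and deal its points in the order of their ordinates. The first $n$ points form a uniformly shuffled deck, and piles only grow. Let $N^\pm$ be the size of pile $k$ at time $t_\pm:=n\pm\sqrt n\log n$. Chernoff bounds for the number of points show that
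\begin{equation}\label{e:sand}
N^-\le S_n(k)\le N^+
\end{equation}
with probability at least $1-e^{-c\log^2n}$.

An area preserving rescaling of the axes identifies $N^\pm$ with the number of points of level $k$ in the square of side $T=\sqrt{t_\pm}=\sqrt n+\Oh(\log n)$. For large $n$ and $k\in K_n$, condition \eqref{e:range} holds. Indeed, for $k\le T$ we have $\alpha\ge\log2$, while for $k>T$ we have $\alpha\ge1-\frac k{2T}\ge cn^{-1/3}\log^3n$ and $\delta=\Oh(n^{-1/3}\log^2n)$. Also $k\log\frac{2T}k=\mu_n(k)+\Oh(\log n)$. From now on write $\mu:=\mu_n(k)$ and
$$\alpha:=\log\frac{2\sqrt n}k,\qquad R:=k^{1/3}(1+\alpha)\log^2n=\Oh\big(n^{1/6}\log^2n\big).$$
Theorem~\ref{t:mgf} provides events $\cE^\pm$, which we may define on a common probability space, such that
\begin{equation}\label{e:mgfpm}
\log\EE\big[e^{t(N^\pm-\mu)}\,\big|\,\cE^\pm\big]=2\mu\Big(e^{t/2}-1-\frac t2\Big)+\Oh(|t|R),\qquad|t|\le1.
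\end{equation}
Let $\cF$ be the intersection of $\cE^+$, $\cE^-$ and \eqref{e:sand}. Then $\PP(\cF^c)\le e^{-c\log^2n}$.

Under the hypotheses of the theorem we have $k\in K_n$ eventually, and $R=o(\sqrt\mu)$. Indeed, if $\alpha\ge1$, then $R/\sqrt\mu=\Oh(k^{-1/6}\log^{5/2}n)$. If $\alpha<1$, then $\mu\ge k(1-\frac k{2\sqrt n})\ge(2\sqrt n-k)/e$.

Put $s:=\sqrt{\mu/2}$, which tends to infinity, and take $t=u/s$ for fixed real $u$. The right hand side of \eqref{e:mgfpm} tends to $u^2/2$. So, conditionally on $\cE^\pm$, both $(N^\pm-\mu)/s$ are asymptotically standard normal, with bounded moments of every order. Now \eqref{e:sand} gives convergence in distribution of $(S_n(k)-\mu)/s$. For every $p>0$ we have
$$|S_n(k)-\mu|^p\le|N^--\mu|^p\mathbf 1_{\cE^-}+|N^+-\mu|^p\mathbf 1_{\cE^+}+n^p\mathbf 1_{\cF^c}.$$
Hence all moments of $(S_n(k)-\mu)/s$ are bounded, and therefore converge.
\end{proof}

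\section{The size of the largest pile}
The function $\kappa\log\frac2\kappa$ has its maximum $\frac2e$ at $\kappa=\frac2e$. The averaged statement \eqref{e:sum} shows that some pile has at least $(\frac2e-o(1))\sqrt n$ cards, but it does not exclude exceptional piles that are much larger. We now exclude them.

\begin{thm}[Uniform law of large numbers]\label{t:max}
For every $A>0$ there is $C_A$ such that for large $n$, with probability at least $1-n^{-A}$,
\begin{equation}\label{e:unif}
|S_n(k)-\mu_n(k)|\le C_A\Big(\sqrt{\mu_n(k)\log n}+n^{1/6}\log^3n\Big)\qquad\text{for all }k\ge1.
\end{equation}
On this event, with implied constants depending on $A$,
$$\max_kS_n(k)=\frac2e\sqrt n+\Oh\big(n^{1/4}\log^{1/2}n\big),$$
and every pile of maximal size has index $\frac2e\sqrt n+\Oh\big(n^{3/8}\log^{1/4}n\big)$.
\end{thm}
\begin{proof}
Let first $k\in K_n$. The right hand side of \eqref{e:mgfpm} is at most $\mu t^2/3+C|t|R$. Markov's inequality with $|t|=\min(1,\sqrt{\log n/\mu})$ gives
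$$\PP\Big(|N^\pm-\mu|>CR+(A+2)\big(\sqrt{\mu\log n}+\log n\big)\,\Big|\,\cE^\pm\Big)\le2n^{-A-5/3}.$$
Together with \eqref{e:sand} and a union bound, this settles all $k\in K_n$.

For $k\notin K_n$ we have $\mu_n(k)\le n^{1/6}\log^3n$, so an upper bound for $S_n(k)$ suffices. We may bound instead the number of points of level $k$ in the square of side $T=\sqrt{t_+}$. Let $k_0$ and $k_1$ be the least and the greatest element of $K_n$, and apply Lemma~\ref{l:tube} to both.

The points of level less than $k_0$ then lie in the region $xy\le k_0^2$, which has area $\Oh(\log^{11}n)$. This region contains more than $\log^{12}n$ points with probability at most $e^{-c\log^2n}$.

The points of level greater than $k_1$ satisfy $xy>\frac14k_1^2e^{-\delta}$, with $\delta=\Oh(n^{-1/3}\log^2n)$. They therefore lie in $[T-w,T]^2$, where $w=Cn^{1/6}\log^3n$. Points of equal level form an antichain. The expected number of antichains of size $j=\lceil3w\rceil$ in that square is $w^{2j}/j!^2\le(e/3)^{6w}$. This proves \eqref{e:unif}.

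Finally, $\kappa\log\frac2\kappa$ has second derivative at most $-\frac12$ on $(0,2]$, so
$$\mu_n(k)\le\frac2e\sqrt n-\frac{(k-\frac2e\sqrt n)^2}{4\sqrt n}\qquad\text{for }k\le2\sqrt n.$$
Also $\mu_n(\lfloor\frac2e\sqrt n\rfloor)=\frac2e\sqrt n+\Oh(1)$. The two remaining claims follow from \eqref{e:unif}.
\end{proof}

\section{The expected size of a pile}
When the $m$th card is dealt, the number $j$ of earlier cards that are smaller is uniform on $\{0,\ldots,m-1\}$. These cards came in uniformly random order, and the new card goes to pile $k$ if their longest increasing subsequence has length $k-1$. With $L_0:=0$ this gives the elementary formula
\begin{equation}\label{e:exact}
\EE S_n(k)=\sum_{m=1}^n\frac1m\sum_{j=0}^{m-1}\PP(L_j=k-1).
\end{equation}
A permutation with $L_j<k$ is a union of $k-1$ decreasing subsequences, and is determined by assigning positions and values to them. Hence
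\begin{equation}\label{e:avoid}
\PP(L_j<k)\le\frac{k^{2j}}{j!}\le\Big(\frac{ek^2}j\Big)^j.
\end{equation}
For fixed $k$ we therefore have $\EE S_n(k)\sim c_k\log n$, where $c_k:=\sum_{j\ge0}\PP(L_j=k-1)$. One could study \eqref{e:exact} through local expansions of the law of $L_j$, such as those in \cite{Bor23}. Here an estimate that is uniform in $k$ follows directly from \eqref{e:mgfpm}.

\begin{thm}[Expected pile sizes]\label{t:mean}
Uniformly for $2\le k\le2\sqrt n-n^{1/6}\log^3n$,
$$\EE S_n(k)=k\log\frac{2\sqrt n}k+\Oh\Big(k^{1/3}\log^2k\,\Big(1+\log\frac{2\sqrt n}k\Big)\Big).$$
Moreover, $c_k=\frac k2+\Oh(k^{1/3}\log^2k)$ as $k\to\infty$.
\end{thm}
\begin{proof}
For bounded $k$ both sides are $\Oh(\log n)$, so assume that $k$ is large. If $k\in K_n$, dividing \eqref{e:mgfpm} by $t$ and letting $t\to0$ gives $\EE[N^\pm|\cE^\pm]=\mu+\Oh(R)$. The variables $S_n(k)$ and $N^\pm$ have second moments $\Oh(n^2)$, so $\cF^c$ contributes $o(1)$ to their expectations. By \eqref{e:sand} we get $\EE S_n(k)=\mu+\Oh(R)$. This is the first claim for $n\le6k^2$, because then $k\in K_n$ and $\log n=\Oh(\log k)$.

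For $m\ge n_0:=3k^2$, the inner sum in \eqref{e:exact} is $c_k+\Oh(1)$, by \eqref{e:avoid}. Thus
$$\EE S_n(k)-\EE S_{n_0}(k)=\big(c_k+\Oh(1)\big)\Big(\log\frac n{n_0}+\Oh(k^{-2})\Big),\qquad n\ge n_0.$$
For $n=2n_0$ we already know that the left hand side is $\frac k2\log2+\Oh(k^{1/3}\log^2k)$, which gives the claim on $c_k$. Inserting this into the display, and using $\mu_n(k)-\mu_{n_0}(k)=\frac k2\log\frac n{n_0}$, proves the first claim for all $n\ge n_0$.
\end{proof}

\begin{rem}
Permutations with $L_j\le2$ are counted by the Catalan numbers. So the first constants are $c_1=1$, $c_2=e-1\approx1.718$, and $c_3=\sum_{j\ge0}\frac1{(j+1)!}\binom{2j}j-e\approx2.372$.
\end{rem}

\section{Conclusion}
The profile $k\log(2\sqrt n/k)$ describes every single pile, and not only averages over many piles. In the range of Theorem~\ref{t:clt} the fluctuations around it are Gaussian, although the position of the underlying line is governed by the Tracy--Widom law. The reason is Theorem~\ref{t:turns}, which uses only that the constraint on the staircase is local, and may therefore apply to other confined paths.

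Some questions remain. We resample one line at a time, so we say nothing about the joint law of several piles, and we have not determined the second term in the size of the largest pile. The central limit theorem does not cover $k=\Oh(\log^{15}n)$. At the other end we expect, but have not proved, that the exponent $\frac13$ in Theorem~\ref{t:clt} is sharp, with Tracy--Widom fluctuations taking over when $n^{1/6}\ll2\sqrt n-k\ll n^{1/3}$.

\section{Appendix}
\subsection{Proof of Lemma~\ref{l:bij}}
We discard the null set on which two abscissas or two ordinates among the given data coincide, and write $\gamma_k:=\gamma$.

Let $\gamma_1\prec\cdots\prec\gamma_k$. Then \eqref{e:ab} and $Q\subset A_\gamma$ follow from \eqref{e:nested}. Suppose $q<q'$ are outer corners of $\gamma_i$ and $\gamma_{i'}$. Then $q'\in U^\circ_{\gamma_i}$, which forces $i'>i$. So a point $q\in Q$ of level $j$ is an outer corner of some $\gamma_i$ with $j\le i\le k-1$, and $q>(a_i,b_i)\ge(a_j,b_j)$. Thus all points of $Q$ are admissible.

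The same observation shows that the outer corners of $\gamma_{k-1}$ are maximal in $Q$. Any other $q\in Q$ lies outside $U_{\gamma_{k-1}}$. If such a $q$ satisfies $q>(a_{k-1},b_{k-1})$, then it is not maximal, by \eqref{e:outer}. Repeating this argument, we see that the staircases are recovered from $(\mathbf a,\mathbf b,Q)$ by the following rule.
\begin{quote}
Put $Q_{k-1}:=Q$. For $j=k-1,\ldots,1$, let $\gamma_j$ have entry $a_j$ and exit $b_j$, and let its outer corners be those maximal points $q$ of $Q_j$ that satisfy $q>(a_j,b_j)$. Remove these points from $Q_j$ to obtain $Q_{j-1}$.
\end{quote}
Hence the map is injective.

Conversely, apply the rule to any triple as in the lemma. Removing maximal points does not change the levels of the other points. If all points of $Q_j$ have level at most $j$, then those of level $j$ are maximal, and they are removed because they are admissible. By induction all points of $Q_j$ have level at most $j$, so that $Q_0=\emptyset$.

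It remains to check the last condition in \eqref{e:nested} for $\gamma_j$ and $\gamma_{j+1}$. For $j=k-1$ it follows from $Q\subset A_\gamma$. For $j<k-1$, suppose that some $q\in Q_j$ lies in $U_{\gamma_{j+1}}$. Since $q$ shares no coordinate with a corner of $\gamma_{j+1}$, it lies in $U^\circ_{\gamma_{j+1}}$, and $q>(a_{j+1},b_{j+1})$. A maximal point $q'\ge q$ of $Q_{j+1}$ is then an outer corner of $\gamma_{j+1}$. This contradicts \eqref{e:outer}.\qed

\subsection{Proof of Lemma~\ref{l:tube}}
Extend $\Pi$ to the whole quadrant. For integers $|i|\le4\alpha/\delta+3$ put
$$p_i^\pm:=\big(re^{(i\pm1)\delta/4},\,re^{(-i\pm1)\delta/4}\big).$$
The rectangle between the origin and $p_i^\pm$ has area $s=r^2e^{\pm\delta/2}$, and $2\sqrt s=ke^{\pm\delta/4}$ differs from $k$ by at least $k\delta/5$. Apply Theorem~\ref{t:tail} with $\xi=k\delta s^{-1/6}/10$, which is of order $\log^2T$ and at most $s^{1/3}$. There are $\Oh(T\log T)$ values of $i$. So with probability at least $1-e^{-c\log^2T}$ we have $h_\Pi(p_i^-)<k\le h_\Pi(p_i^+)$ for all of them.

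Let $z=(re^u,re^v)\in\Sigma$, so that $u,v\le\alpha$. If $u+v\ge\delta$, there is an integer $i$ with $1-4v/\delta<i<4u/\delta-1$. Then $z>p_i^+$, and hence $z\in U^\circ_{\Gamma_k}$. This applies to $z=(T,T)$, so $\Gamma_k$ exists. If $u+v\le-\delta$, increase $z$ within $\Sigma$ until $u+v=-\delta$. There is an integer $i$ with $1+4u/\delta\le i\le-1-4v/\delta$. Then $z\le p_i^-$, and hence $z\notin U_{\Gamma_k}$. In both cases $|i|\le4\alpha/\delta+3$.\qed

\subsection{Proof of Lemma~\ref{l:Z}}
We use coordinates $(u,v)$ with $x=re^u$ and $y=re^v$. Both $\log\frac ar$ and $\log\frac br$ lie within $\delta$ of $-\alpha$. The interval $I:=(-\alpha+2\delta,\,\alpha-6\delta)$ has length $|I|\ge2\delta$, and is mapped onto itself by $u\mapsto-4\delta-u$. Split it into $J:=\lceil2|I|/(r\delta^2)\rceil$ blocks of equal length $\eta$. Then $\min(2\delta,r\delta^2/4)\le\eta\le r\delta^2/2$. For large $T$ the number $\lambda:=\theta r\eta$ therefore lies in $[1,r^2]$. With $p:=\lceil\lambda\rceil$ we have
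$$\frac\eta p\le\frac\eta{\sqrt p}\le\sqrt{\frac{2\eta}r}\le\delta.$$

Call an increasing sequence $(u_i)_{i=1}^{Jp}$ in $I$ \emph{regular} if it has $p$ terms in each block, and $|u_i-\inf I-i\eta/p|\le\delta$ for all $i$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90}, the order statistics of $p$ uniform points in $[0,1]$ satisfy $\max_j|V_{(j)}-j/p|\le p^{-1/2}$ with probability at least $1-2e^{-2}>\frac12$. So the regular sequences have volume at least $\big(\frac{\eta^p}{2\,p!}\big)^J$.

Given two regular sequences $(u_i)$ and $(u_i')$, consider the staircase with entry $a$, exit $b$ and outer corners $(u_i,-4\delta-u_i')$. At its outer corners $-6\delta\le u+v\le-2\delta$. At the first inner corner $u+v\ge-9\delta$, at the last one $u+v\ge-8\delta$, and at all others $u+v\ge-7\delta$. At the endpoints $|u+v|\le\delta$. Since $u+v$ is monotone along segments, the staircase lies in $\cT(10\delta)$, and so it belongs to $\cC$.

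At each outer corner we have $dx\,dy=xy\,du\,dv\ge r^2e^{-6\delta}du\,dv$. Consequently
$$Z(\theta)\ge\theta^{2Jp+1}\big(r^2e^{-6\delta}\big)^{Jp}\Big(\frac{\eta^p}{2\,p!}\Big)^{2J}=\theta e^{-6\delta Jp}\Big(\frac{\lambda^p}{2\,p!}\Big)^{2J}.$$
Stirling's formula gives $\lambda^p/p!\ge ce^\lambda/\sqrt\lambda$. Furthermore,
$$Jp\le2J\lambda=4\theta r\alpha-16\theta r\delta\le8r\alpha,\qquad J\log r\le\Big(1+\frac{4\alpha}{r\delta^2}\Big)\log r=\Oh(R).$$
Taking logarithms yields $\log Z(\theta)\ge4\theta r\alpha-CR$.\qed

\end{document}
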